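\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,microtype,hyperref,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{An Oka principle for isometric immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the parametric Oka principle and the Runge theorem for free holomorphic
isometric immersions of Stein $n$-manifolds into $(\C^q,\sum dz_i^2)$, where
$q\geq (n+1)(n+2)$. Null immersions are a special case. On relatively compact
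domains, isometric immersions exist already for $q=n(n+9)/2$.
\end{abstract}

\maketitle

\section{introduction}

\subsection{Motivation}
Let $X$ be a Stein manifold of dimension $n$ and let $g$ be a holomorphic
quadratic differential on $X$, that is, a holomorphic section of $\Sym^2T^*X$.
A holomorphic map $f\colon X\to\C^q$ is \textit{isometric} if
$$Q(f):=(df^1)^2+\cdots+(df^q)^2=g.$$
For nondegenerate $g$ this is the complex analytic form of Nash's problem. For
$g=0$ the immersions which solve it are the \textit{null immersions}. Their real
parts are minimal surfaces if $n=1$, and pluriminimal submanifolds in
general~\cite{APS}. Much is known about the real problem and about null curves.

\begin{thm}[Nash~\cite{Nash}, Gromov~\cite{PDR}]
Every smooth Riemannian $n$-manifold has a free isometric immersion into $\R^q$
for $q=(n+2)(n+3)/2$.
\end{thm}

\begin{thm}[Alarc\'on, Forstneri\v c~\cite{AF}]
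Let $K$ be a compact Runge set in an open Riemann surface $X$ and let $q\geq3$.
Every null immersion of a neighborhood of $K$ into $\C^q$ is a uniform limit on
$K$ of null immersions $X\to\C^q$.
\end{thm}

\begin{thm}[Forstneri\v c, L\'arusson~\cite{FL}]
For $q\geq 3$, the space of nonflat null immersions of an open Riemann surface
$X$ into $\C^q$ is weakly homotopy equivalent to the space of continuous maps
from $X$ to the punctured null quadric.
\end{thm}

The last two theorems are proved by applying Oka theory to the derivative of $f$
and correcting periods. For $n\geq 2$ this fails, because the derivative must
also be closed. At the end of Section~2 of~\cite{AF}, Alarc\'on and
Forstneri\v c ask what can be said about directed immersions of Stein manifolds
of higher dimension. They point out that integrability obstructions in general
force one to allow an open set of directions. We show that the null quadric,
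although it is a closed condition, satisfies both the Runge theorem and the
parametric Oka principle in every dimension $n$, as soon as
$q\geq(n+1)(n+2)$. The same holds for every $g$.

The closest earlier technique comes from the theory of indefinite metrics, for
which we refer to Gromov~\cite[Section 3.3]{PDR}. In null coordinates $f=(u,v)$
the equation reads $du\cdot dv=g$. It is linear in $v$, and solvable if $u$ is
free. By general position this gives solutions for $q\geq n(n+5)$, and in about
the same range it gives approximation of a single solution. We claim no novelty
for these consequences. For smaller $q$, however, $u$ need not be free, and in
families with many parameters general position does not make it free for any
$q$. Most of our work goes into approximating and gluing solutions across the
set where $u$ degenerates.

\subsection{Results}
Throughout, $X$ is a Stein manifold of pure dimension $n\geq1$ and $g$ is an
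arbitrary holomorphic quadratic differential on $X$.

\begin{definition}
A holomorphic map $f$ to $\C^q$ is \textit{free} if, in local coordinates, the
$$r:=n(n+3)/2$$
vectors $\partial_if$ and $\partial_i\partial_jf$, $i\leq j$, are linearly
independent at every point. For $U\subset X$ open, $\Phi(U)$ is the space of
free isometric maps $U\to\C^q$. A \textit{formal solution} over $U$ is a
continuous section of the jet bundle $J^2(U,\C^q)$ each of whose values is the
$2$-jet of a free isometric germ. The space of formal solutions is denoted by
$\Psi(U)$. Both spaces carry the compact open topology.
\end{definition}

In our range of dimensions the condition on the values is explicit. It says that
the jet is free and satisfies the Gauss equations~\eqref{gauss} below.

\begin{theorem}\label{t1}
If $q\geq(n+1)(n+2)$, then $j^2\colon\Phi(X)\hookrightarrow\Psi(X)$ is a weak
homotopy equivalence.
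\end{theorem}

For existence and approximation there is no topological obstruction.

\begin{theorem}\label{t2}
Let $q\geq(n+1)(n+2)$ and let $K\subset X$ be compact and $\cO(X)$-convex. Every
free isometric map from a neighborhood of $K$ to $\C^q$ is a uniform limit on
$K$ of injective free isometric immersions $X\to\C^q$. In particular, such
immersions exist.
\end{theorem}

If one only asks for existence on a relatively compact domain, the dimension can
be roughly halved.

\begin{theorem}\label{t3}
Every relatively compact open subset of $X$ has a free isometric immersion into
$\C^q$ for $q=n(n+9)/2$.
\end{theorem}

\begin{remark}
Counting Taylor coefficients shows that a generic $g$ is not even locally
induced from $\C^q$ if $q<n(n+1)/2$. Hence the leading term in Theorem~\ref{t3}
is optimal. We do not claim that the bound in Theorems~\ref{t1} and~\ref{t2} is
optimal. In particular, we do not know whether they hold for $q=n^2/2+O(n)$.
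Cones of degree greater than two are not treated here.
\end{remark}

\begin{remark}
We deduce Theorem~\ref{t1} from Studer's homotopy theorem for
sheaves~\cite{Studer}. The analytic input follows the pattern of Gromov's theory
of sprays~\cite{elliptic}, see also~\cite{Francs book}, but our sprays are
nonlinear differential operators. The resulting loss of derivatives rules out
the usual gluing lemmas. Their replacement is Lemma~\ref{glue}.
\end{remark}

\section{proofs}
The first two subsections recall the homotopy theorem and set up Newton's
method. We then construct sprays (Proposition~\ref{spray}) and use them for
approximation (Proposition~\ref{runge}) and gluing (Proposition~\ref{flex}).
After a local study of formal solutions (Proposition~\ref{local}), the theorems
follow in the last subsection. Except in Subsection~\ref{newtonsec} and in the
proof of Theorem~\ref{t3}, we assume
$$q\geq(n+1)(n+2)=2r+2.$$
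A \textit{family} always depends continuously on a parameter in a compact metric
space. Homotopy parameters $s,t$ range over $[0,1]$, and $\D$ is a closed real
ball of any dimension $\geq0$.

\subsection{The homotopy theorem}
A \textit{$\cC$-pair} is a pair $(A,B)$ of compact sets such that $A$, $B$,
$A\cap B$ and $A\cup B$ have Stein neighborhood bases, $A\cap B$ is
$\cO(B)$-convex, and $A\setminus B$ and $B\setminus A$ have disjoint closures.

Consider a sheaf of topological spaces and families of sections $a_p$, $b_p$,
$c_{p,s}$, $p\in\D$, over neighborhoods $U$, $V$, $W$ of $A$, $B$, $A\cap B$.
Suppose that $c_{p,0}=a_p$ and $c_{p,1}=b_p$ on $W$, and that $c_{p,s}$ does not
depend on $s$ for $p\in\partial\D$. The pair is \textit{weakly flexible} if, on
smaller neighborhoods, all such data can be deformed through families $a_{p,t}$,
$b_{p,t}$, $c_{p,s,t}$ such that
\begin{enumerate}
\item $c_{p,0,t}$ and $c_{p,1,t}$ are the restrictions of $a_{p,t}$ and $b_{p,t}$,
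\item nothing depends on $t$ for $p\in\partial\D$,
\item $c_{p,s,1}$ does not depend on $s$, and
\item over the interior of $A$, the family $a_{p,t}$ stays in a prescribed
neighborhood of the family $a_p$.
\end{enumerate}
It is \textit{ordered flexible} if in (4) one can keep $a_{p,t}=a_p$.

An inclusion of sheaves $\Phi\hookrightarrow\Psi$ is a \textit{local weak
homotopy equivalence} if every family $\sigma_p$, $p\in\D$, of sections of
$\Psi$ near a point, which lies in $\Phi$ for $p\in\partial\D$, can be deformed
into $\Phi$ relative to $\partial\D$ on a smaller neighborhood of that point.

\begin{thm}[{Studer~\cite[Theorem 1]{Studer}}]
Let $\Phi\hookrightarrow\Psi$ be a local weak homotopy equivalence of sheaves of
topological spaces on a Stein manifold $X$, where the spaces $\Phi(U)$ are
complete metric. Suppose that each point has a neighborhood such that all
$\cC$-pairs $(A,B)$ with $B$ in this neighborhood are weakly flexible for $\Phi$
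and ordered flexible for $\Psi$. Then $\Phi(X)\hookrightarrow\Psi(X)$ is a weak
homotopy equivalence.
\end{thm}

\subsection{Newton's method}\label{newtonsec}
Fix Hermitian metrics on $X$ and on the bundles below, and let $\|\cdot\|_O$ be
the supremum norm on $O$. Put $z\cdot w=\sum z_iw_i$. Orthogonality and isotropy
refer to this bilinear form. We have
$$Q(f+w)=Q(f)+Q'(f)w+Q(w),\qquad
(Q'(f)w)_{ij}=\partial_if\cdot\partial_jw+\partial_jf\cdot\partial_iw.$$

Let $J$ be the bundle of $2$-jets of functions modulo constants. It has rank $r$
and contains $S=\Sym^2T^*X$ as the Hessians at critical points. A map $f$
defines a bundle map
$$A_f\colon X\times\C^q\to J,\qquad (x,w)\mapsto j^2_x(w\cdot f),$$
which is surjective exactly when $f$ is free. The following implication is
Nash's inversion of the linearized equation~\cite{Nash}: for a section $h$
of $S$,
\begin{equation}\label{nash}
A_fw=-\tfrac12h\quad\Longrightarrow\quad Q'(f)w=h.
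\end{equation}
Indeed, differentiating $w\cdot\partial_if=0$ gives
$\partial_jw\cdot\partial_if=-w\cdot\partial_i\partial_jf=h_{ij}/2$.

\begin{lemma}\label{inverse}
A family $T_p$ of surjective maps of holomorphic vector bundles over a Stein
manifold has a family of holomorphic right inverses on any relatively compact
open subset.
\end{lemma}

\begin{proof}
By Cartan's Theorem B, $T_{p_0}$ has a right inverse $B$. For $p$ near $p_0$
use $B(T_pB)^{-1}$, and patch with a partition of unity in $p$.
\end{proof}

Let $f_p$ be a family of free maps on a Stein open set $\Omega$ and let
$\Omega'\Subset\Omega$. Choose right inverses $B_p$ of $A_{f_p}$ near
$\overline{\Omega'}$. At points of $\Omega'$ where the $2$-jet of a map $f$ is
close to that of $f_p$, the map $f$ is free and we set
$$M_f=-\tfrac12B_p(A_fB_p)^{-1}|_S,\qquad \pi_f=1-M_fQ'(f),$$
suppressing $p$. By~\eqref{nash}, $Q'(f)M_f=1$ and $Q'(f)\pi_f=0$.

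We shall use the classical rapidly convergent iteration on shrinking domains
(see~\cite{Moser}) three times. A \textit{scale} is an increasing collection of
relatively compact open sets $O_t$, $t\in[0,1]$, such that
$\dist(O_t,X\setminus O_{t'})\geq c(t'-t)$ for $t<t'$ and some $c>0$. Step $k$
of an iteration passes from $t=2^{-k}$ to $t=2^{-k-1}$ through a bounded number
of equally spaced values. We write $x\lesssim y$ if $x\leq C^{k+1}y$, where $C$
is independent of $k$, of the parameter and of the initial data. By Cauchy's
estimates, a bound of this form on a holomorphic map gives one of the same form
on any fixed number of its derivatives on the next domain. We measure
corrections in a $C^l$ norm with $l$ fixed and large.

\begin{lemma}\label{newton}
Let $\theta>0$ and $\epsilon_k=\epsilon^{(1+\theta/2)^k}$. Suppose that step $k$
makes a correction $\lesssim\epsilon_k^{1/2}$ and leaves an error
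$\lesssim\epsilon_k^{1+\theta}$, whenever the current error is at most
$\epsilon_k$ and the sum of the earlier corrections is below a fixed positive
bound. If $\epsilon$ is small and the initial error is at most $\epsilon$, then
the iteration converges on $O_0$ to an exact solution. The total correction
tends to $0$ with $\epsilon$.
\end{lemma}

\begin{proof}
For small $\epsilon$ we have $C^{k+1}\epsilon_k^{1+\theta}\leq\epsilon_{k+1}$
for all $k$. Moreover $\sum_kC^{k+1}\epsilon_k^{1/2}\to0$ as $\epsilon\to0$.
\end{proof}

Each of our corrections will depend continuously on the data and vanish when the
error does. Since the convergence is uniform, the total correction inherits both
properties.

\begin{lemma}\label{retract}
Let $f_p$ be as above and let $O'\Subset O\Subset\Omega$. Let $f$ be a
holomorphic map and $g'$ a holomorphic quadratic differential on $O$. If
$\|f-f_p\|_O$ and $\|g'-Q(f_p)\|_O$ are small enough, there is a free map
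$\rho_p(f)$ on $O'$ with $Q(\rho_p(f))=g'$. It depends continuously on $(p,f)$
and equals $f$ if $Q(f)=g'$. Moreover $\|\rho_p(f)-f_p\|_{O'}\to0$, uniformly in
$p$, as the two norms tend to $0$.
\end{lemma}

\begin{proof}
Take a scale between $O'$ and a relatively compact subset of $O$. Correct $f$ by
$w=M_f(g'-Q(f))$. The new error is $-Q(w)\lesssim\epsilon_k^2$, so
Lemma~\ref{newton} applies.
\end{proof}

\subsection{Sprays}
A \textit{polynomial operator} is a differential operator on $X$ which in local
coordinates is a polynomial, with holomorphic coefficients, in finitely many
derivatives of its arguments. The aim of this subsection is

\begin{proposition}\label{spray}
Let $f_p$ be a family of free maps on a Stein open set $\Omega\subset X$ and let
$\Omega'\Subset\Omega$. There are a finite dimensional vector space $Z$, a
polynomial operator $\Sigma(f,\zeta)$ and numbers $l$, $\epsilon_*>0$ with the
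following properties.
\begin{enumerate}
\item For all holomorphic maps $f\colon U\to\C^q$ and $\zeta\colon U\to Z$ on
any open $U\subset X$ we have $\Sigma(f,0)=f$ and $Q(\Sigma(f,\zeta))=Q(f)$. If
$f$ is free, so is $\Sigma(f,\zeta)$.
\item There is a linear differential operator $R=R_p(f,\zeta)$ of order at most
$l$ such that
$$\partial_\zeta\Sigma(f,\zeta)\circ R=\pi_{\Sigma(f,\zeta)}.$$
Its coefficients are bounded, uniformly continuous functions of
$(p,x,j^l_xf,j^l_x\zeta)$, holomorphic for fixed $p$, and defined for
$x\in\Omega'$, $|j^l_x(f-f_p)|<\epsilon_*$ and $|j^l_x\zeta|<\epsilon_*$.
\end{enumerate}
\end{proposition}

We first define the factors of $\Sigma$. Let $L\subset\C^q$ be an isotropic
subspace of dimension $r$ with a fixed basis, and let $\vartheta$ be a
holomorphic section of $(\det J)^{-1}$ over $X$. Put
$$\Delta=\vartheta\det(A_f|_L),\qquad
M_L=-\tfrac12(A_f|_L)^{-1}|_S\quad\text{where }\Delta\neq0.$$
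Both depend only on $f$ modulo $L^\perp$, and $\Delta$ and $\Delta M_L$ are
polynomial in $j^2f$. Since $M_L$ takes values in the isotropic space $L$,
\eqref{nash} gives the exact formula
\begin{equation}\label{exact}
Q(f'+M_Lh)=Q(f')+h\qquad\text{whenever }f'\equiv f \bmod L^\perp.
\end{equation}
For a holomorphic map $\zeta$ with values in $L^\perp$ define the \textit{shear}
$$S_L(f,\zeta)=f+z-M_L\big(Q(f+z)-Q(f)\big),\qquad z=\Delta^5\zeta.$$
Clearing denominators so that a flow fixes the bad set is a device of
Gromov~\cite{elliptic} and Winkelmann~\cite{Winkelmann}.

\begin{lemma}\label{shear}
The shear is a polynomial operator with the properties in
Proposition~\ref{spray}(1). If $F=S_L(f,\zeta)$, then $F\equiv f\bmod L^\perp$
and $S_L(F,-\zeta)=f$. Where $\Delta\neq0$, every map $w$ with values in
$L^\perp$ satisfies
\begin{equation}\label{dshear}
\partial_\zeta S_L(f,\zeta)(\Delta^{-5}w)=w-M_LQ'(F)w.
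\end{equation}
\end{lemma}

\begin{proof}
The expression $h=Q(f+z)-Q(f)$ is divisible by $\Delta^4$. Hence $F-f$ is
$\Delta^3$ times a polynomial operator with values in $L^\perp$. In particular
$F$ and $f$ have the same $2$-jet at the zeros of $\Delta$. At all other points
$Q(F)=Q(f)$ by~\eqref{exact}, and $F$ is free because $A_F|_L=A_f|_L$ is
invertible. By~\eqref{exact} we also have $Q(F-z)-Q(F)=-h$, which gives
$S_L(F,-\zeta)=f$. Finally, the left side of~\eqref{dshear} equals
$w-M_LQ'(f+z)w$. Here $f+z$ may be replaced by $F$, since their difference takes
values in $L$.
\end{proof}

A \textit{chain} is a sequence $\ell_1,\ldots,\ell_{2r}\in\C^q$ in which any
$r+1$ consecutive vectors form a basis of an isotropic subspace, together with a
section $\vartheta$. Let $L_i$ be the span of $\ell_{i+1},\ldots,\ell_{i+r}$ for
$0\leq i\leq r$, and let $\Delta_i$ be the corresponding determinant. Set
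$$f_0=f,\qquad f_{i+1}=S_{L_i}(f_i,\zeta_i),\qquad
H(f,\zeta)=f_{r+1},\qquad\delta(f,\zeta)=\prod_{i=0}^r\Delta_i(f_i).$$

\begin{lemma}\label{chain}
For every free $2$-jet there is a chain such that $\delta(f,0)\neq0$ at this
jet.
\end{lemma}

\begin{proof}
We claim that for every $k$-dimensional subspace $E$ of a nondegenerate
quadratic space of dimension at least $2k+2$, some isotropic $k$-dimensional
subspace pairs perfectly with $E$. This is trivial for $k=0$. For $k\geq1$ the
isotropic cone is irreducible and spans the space, so it contains a vector
$\ell\notin E\cup E^\perp$. The space $E\cap\ell^\perp$ has dimension $k-1$ and
injects into $\ell^\perp/\C\ell$. Apply induction there and take the preimage in
$\ell^\perp$.

Let $E$ be spanned by the first and second derivatives in the given jet. The
claim yields $L_0$. Suppose that $L_i$ has been found and pairs perfectly with
$E$. Since $\dim L_i^\perp/L_i\geq2$, there is an isotropic vector
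$e\in L_i^\perp\setminus L_i$. Put $\ell_{i+r+1}=\ell_{i+1}+\tau e$ with
$\tau\neq0$ so small that $L_{i+1}$ still pairs perfectly with $E$. Finally
choose $\vartheta$ nonzero at the source of the jet.
\end{proof}

\begin{lemma}\label{block}
For every chain there is a linear differential operator $R_H$, whose
coefficients are polynomial operators in $(f,\zeta)$ divided by a power of
$\delta$, such that where $\delta\neq0$,
$$Q'(H(f,\zeta))v=0\quad\Longrightarrow\quad
\partial_\zeta H(f,\zeta)R_Hv=v.$$
\end{lemma}

\begin{proof}
A variation $(\chi_0,\ldots,\chi_r)$ of $\zeta$ induces variations $v_i$ of
$f_i$, given by
$$v_0=0,\qquad v_i^-=\partial_fS_{L_i}v_i,\qquad
v_{i+1}=v_i^-+\partial_\zeta S_{L_i}\chi_i.$$
By Lemma~\ref{shear}, $v_i^-\equiv v_i\bmod L_i^\perp$, and both $v_i^-$ and
$v_{i+1}$ lie in the kernel of $Q'(f_{i+1})$. We choose the $\chi_i$
successively so that
\begin{equation}\label{match}
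\ell_k\cdot v_i=\ell_k\cdot v\qquad\text{for }r<k\leq r+i.
\end{equation}
For $i<r$ fix a constant vector $e_i\in L_i^\perp$ with
$\ell_{r+i+1}\cdot e_i=1$, and put
$$\chi_i=\Delta_i(f_i)^{-5}\big(\ell_{r+i+1}\cdot(v-v_i^-)\big)e_i.$$
The identities already achieved persist, because the corresponding $\ell_k$ lie
in $L_i$. The new one follows from~\eqref{dshear}, because
$\ell_{r+i+1}\perp L_i$.

For $i=r$, \eqref{match} shows that $v-v_r^-$ takes values in $L_r^\perp$. Put
$\chi_r=\Delta_r(f_r)^{-5}(v-v_r^-)$ and $R_Hv=(\chi_0,\ldots,\chi_r)$. If
$Q'(f_{r+1})v=0$, then~\eqref{dshear} gives $v_{r+1}=v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{spray}]
After shrinking $\Omega$ around $\overline{\Omega'}$, Lemma~\ref{chain} and
compactness give chains with operators $H_1,\ldots,H_m$ such that, for each $p$,
the functions $\delta_j(f_p,0)$ have no common zero in $\Omega$. For
$\zeta=(\zeta^1,\ldots,\zeta^m)$ set
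$$F_0=f,\qquad F_j=H_j(F_{j-1},\zeta^j),\qquad F=\Sigma(f,\zeta)=F_m.$$
Property (1) follows from Lemma~\ref{shear}.

Write $\delta_j$ and $R_j$ for $\delta_j$ and $R_{H_j}$ evaluated at
$(F_{j-1},\zeta^j)$. Let $T_j$ be the derivative of $F$ with respect to $F_j$.
Since shears have polynomial inverses, $T_j$ is invertible, and $T_j^{-1}$ is a
linear differential operator whose coefficients are polynomial operators.
Moreover $Q'(F)T_j=Q'(F_j)$. Choose $K$ larger than the sum of the order of
$R_jT_j^{-1}\pi_F$ and the exponent of $\delta_j$ in its denominators, for all
$j$. By Leibniz's rule, the operator $R_jT_j^{-1}\pi_F\circ\delta_j^K$ has no
poles.

Lemma~\ref{inverse} gives families of holomorphic functions $\gamma_j$ near
$\overline{\Omega'}$ with $\sum_j\gamma_j\delta_j(f_p,0)^K=1$. For jets near
those of $(f_p,0)$ put $c_j=\gamma_j/\sum_i\gamma_i\delta_i^K$, and define
$$Rv=\big(R_jT_j^{-1}\pi_F(c_j\delta_j^Kv)\big)_{j=1}^m.$$
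Its coefficients are as required for large $l$ and small $\epsilon_*$. The map
$T_j^{-1}\pi_F(c_j\delta_j^Kv)$ lies in the kernel of $Q'(F_j)$. By
Lemma~\ref{block}, the $j$-th component of $Rv$ therefore contributes
$\pi_F(c_j\delta_j^Kv)$ to $\partial_\zeta\Sigma\,Rv$ where $\delta_j\neq0$.
This extends to the closure of that set by continuity, and elsewhere both sides
vanish. Summing over $j$ proves (2).
\end{proof}

\subsection{Approximating homotopies}
The next statement is the analogue of Gromov's homotopy Runge
theorem~\cite{elliptic}.

\begin{proposition}\label{runge}
Let $V,W,\Pi\subset X$ be Stein open sets such that $\Pi\Subset W$ and $\Pi$ is
Runge in $V$. Let $b_p\in\Phi(V)$ and $c_{p,t}\in\Phi(W)$, $p\in\D$, be families
with $c_{p,0}=b_p$ on $\Pi$ and $c_{p,t}$ independent of $t$ for
$p\in\partial\D$. Then $c_{p,t}$ can be approximated, uniformly in $(p,t)$ and
on compact subsets of $\Pi$, by families $b_{p,t}\in\Phi(V)$ which equal $b_p$
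if $t=0$ or $p\in\partial\D$.
\end{proposition}

\begin{proof}
Take a scale with $\Pi\Subset O_0$ and $O_1\Subset W$. Apply
Proposition~\ref{spray} to the family $c_{p,t}$ with $\Omega'=O_1$. Let $f$ be a
member of this family and let $f'\in\Phi(W)$ be close to $f$ on $O_1$. We solve
$\Sigma(f,\zeta)=f'$ on $\Pi$ by iteration, starting from $\zeta=0$.

Put $F=\Sigma(f,\zeta)$ and $e=f'-F$, and correct $\zeta$ by $Re$. Since
$Q(F+e)=Q(F)$, we have $Q'(F)e=-Q(e)$, and so
$$e-\partial_\zeta\Sigma\,Re=M_FQ'(F)e=-M_FQ(e).$$
By Taylor's formula the new error is $\lesssim\epsilon_k^2$. Lemma~\ref{newton}
gives a solution which depends continuously on the data and vanishes if $f'=f$.

For large $N$ we thus obtain families $\zeta^i_{p,t}$, $0\leq i<N$, which vanish
if $t=0$ or $p\in\partial\D$ and satisfy
$$c_{p,(i+1)t/N}=\Sigma(c_{p,it/N},\zeta^i_{p,t})\quad\text{on }\Pi.$$
Using the Runge property and a partition of unity in $(p,t)$, approximate them
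by families $\tilde\zeta^i_{p,t}$ holomorphic on $V$ with the same vanishing
property. Then
$$b_{p,t}=\Sigma(\cdots\Sigma(\Sigma(b_p,\tilde\zeta^0_{p,t}),
\tilde\zeta^1_{p,t})\cdots,\tilde\zeta^{N-1}_{p,t})$$
lies in $\Phi(V)$. It approximates $c_{p,t}$ because polynomial operators are
continuous for locally uniform convergence.
\end{proof}

\subsection{Gluing solutions}
This subsection is devoted to

\begin{proposition}\label{flex}
Every $\cC$-pair $(A,B)$ with $B$ contained in a coordinate ball is weakly
flexible for $\Phi$.
\end{proposition}

Let $a_p$, $b_p$, $c_{p,s}$ be given on $U$, $V$, $W$. We may assume that
$A\cap B\neq\emptyset$, that $U$ and $W\subset U\cap V$ are Stein, and that $V$
lies in the coordinate ball. Proposition~\ref{runge} will move $b_p$ close to
$a_p$ near $A\cap B$, but it gives no bounds on the rest of $B$. The gluing
must therefore work independently of such bounds. We begin by fixing some
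neighborhoods.

Since $A\cap B$ is $\cO(B)$-convex, there are finitely many functions $h_i$,
holomorphic near $B$, such that $\varphi=\log\sum|h_i|^2$ is negative on
$A\cap B$ and greater than $5$ on $B\setminus W$. Choose Stein neighborhoods
$V^3\Subset V^2\Subset V^1\Subset V$ of $B$ such that the $h_i$ are holomorphic
near $\overline{V^1}$ and $\overline{V^1}\cap\{\varphi\leq5\}\subset W$. Set
$$\Pi=V^1\cap\{\varphi<5\},\qquad G=V^2\cap\{\varphi<4\},\qquad
G'=V^3\cap\{\varphi<0\}.$$
Then $\Pi$ is Runge in $V^1$, and
$A\cap B\subset G'\Subset G\Subset\Pi\Subset W$.

For small $\mu>0$ take a Stein neighborhood of $A\cup B$ within distance $\mu/2$
of $A\cup B$. On it take a smooth strictly plurisubharmonic exhaustion $\omega$
which is negative on $A\cup B$. Define the scales $D_t=\{\omega<t\}$ and
$$A_t=D_t\cap\{\dist(\cdot,A)<(1+t)\mu\},\qquad
B_t=D_t\cap\{\dist(\cdot,B)<(1+t)\mu\}.$$
Then $A\subset A_0$, $B\subset B_0$ and $D_t=A_t\cup B_t$. We fix $\mu$ so small
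that $A_1\Subset U$, $B_1\subset V^3$ and $A_1\cap B_1\subset G'$.

\begin{lemma}\label{linear}
There are constants $C$ and $\kappa\geq1$ with the following properties.
\begin{enumerate}
\item Every bounded holomorphic function $e$ on $A_t\cap B_t$ splits as
$e=e_A-e_B$, where $e_A\in\cO(A_t)$ and $e_B\in\cO(B_t)$ depend linearly on $e$
and, for $t'<t$,
$$\|e_A\|_{A_{t'}}+\|e_B\|_{B_{t'}}\leq C(t-t')^{-n}\|e\|_{A_t\cap B_t}.$$
\item For $0<\eta<1$ there is a linear map $E_\eta$ from bounded holomorphic
functions on $G$ to holomorphic functions on $V^3$ such that
$$\|E_\eta u-u\|_{G'}\leq C\eta\|u\|_G,\qquad
\|E_\eta u\|_{V^3}\leq C\eta^{-\kappa}\|u\|_G.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subsets of $\overline{D_1}$ where $\dist(\cdot,B)\geq\mu$ and where
$\dist(\cdot,A)\geq\mu$ are compact and disjoint. Choose a smooth function
$\lambda$ which is $0$ near the first and $1$ near the second. Then $\lambda e$,
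$(\lambda-1)e$ and $e\,\bar\partial\lambda$ extend by zero to $A_t$, $B_t$ and
$D_t$, respectively. Let $v$ be the $L^2$-minimal solution of
$\bar\partial v=e\,\bar\partial\lambda$ on $D_t$. H\"ormander's
estimate~\cite[Chapter VIII]{Demailly}, with one fixed K\"ahler metric and one
fixed strictly plurisubharmonic weight near $\overline{D_1}$, gives
$\|v\|_{L^2}\leq C\|e\|_{A_t\cap B_t}$ with $C$ independent of $t$. Put
$e_A=\lambda e-v$ and $e_B=(\lambda-1)e-v$, and apply the mean value inequality.

(2) Let $\|u\|_G=1$, $N=\log(1/\eta)$, $\varphi_+=\max(\varphi,1)$ and
$\kappa=\sup_{V^2}\varphi_+$. Let $\chi$ be a smooth function of $e^\varphi$
which is $1$ where $\varphi\leq2$ and $0$ where $\varphi\geq3$. Let $v$ be the
minimal solution of $\bar\partial v=u\,\bar\partial\chi$ on $V^2$ for the weight
$e^{-2N\varphi_+}$. By~\cite[Theorem 4.4.2]{Hormander},
$$\int_{V^2}|v|^2e^{-2N\varphi_+}\leq Ce^{-4N}.$$
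The function $E_\eta u=\chi u-v$ is holomorphic on $V^2$ with $L^2$ norm at most
$Ce^{\kappa N}$. On $V^2\cap\{\varphi<1\}$ the function $E_\eta u-u=-v$ is
holomorphic with $L^2$ norm at most $Ce^{-N}$. The mean value inequality gives
both estimates.
\end{proof}

Apply Proposition~\ref{spray} to the family $a_p$ on $U$ with
$\Omega'=A_1\cup G$. Let $\Sigma$, $R$, $l$ and $M_f$ be the resulting objects.
We may assume that $l$ exceeds the order of $\Sigma$.

\begin{lemma}\label{glue}
For small $\epsilon>0$ the following holds. If $\hat b_p\in\Phi(V^1)$ is any
family with $\|\hat b_p-a_p\|_{C^l(G)}<\epsilon$, then there are families of
holomorphic maps $\alpha_p$ on $A_0$ and $\zeta_p$ on $B_0$ such that
$$a_p+\alpha_p\in\Phi(A_0),\qquad
a_p+\alpha_p=\Sigma(\hat b_p,\zeta_p)\quad\text{on }A_0\cap B_0.$$
They vanish whenever $\hat b_p=a_p$ on $G$, and their $C^l$ norms tend to $0$
with $\epsilon$.
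\end{lemma}

\begin{proof}
We omit $p$ and iterate, starting from $\alpha=0$ and $\zeta=0$. At step $k$ put
$f=a+\alpha$ and $F=\Sigma(\hat b,\zeta)$. The errors are
$$h=g-Q(f)\ \text{ on }A_t,\qquad e=F-f\ \text{ on }A_t\cap B_t,$$
and we assume that both are at most $\epsilon_k$. Since $Q(F)=g$,
\begin{equation}\label{compat}
h=Q'(f)e+Q(e)\quad\text{on }A_t\cap B_t.
\end{equation}
Split $e=e_A-e_B$ by Lemma~\ref{linear}(1).

We would like to correct $\zeta$ by $Re_B$, but $R$ is available only over $G$.
In the coordinates of the ball write
$$R(\hat b,\zeta)=\sum_{|I|\leq l}r_I(x,j^l_x\zeta)\,\partial^I.$$
The matrices $r_I(x,\xi)$ are holomorphic for $x\in G$ and $\xi$ in a fixed
ball, with bounds independent of $\hat b$. Put $\theta=1/(4\kappa)$ and
$\eta=\epsilon_k^\theta$. Apply $E_\eta$ to $r_I(\cdot,\xi)$ for each $\xi$. As
$E_\eta$ is linear and bounded, the result is holomorphic in $(x,\xi)$ and
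continuous in $p$. Substituting $\xi=j^l_x\zeta$ gives an operator $\tilde R$ on
all of $B_t$. Its coefficients are bounded by $C\epsilon_k^{-1/4}$, and on
$A_t\cap B_t$ they differ from those of $R$ by at most $C\epsilon_k^\theta$.

Now correct $\alpha$ and $\zeta$ by
$$\alpha'=\pi_fe_A+M_fh\lesssim\epsilon_k,\qquad
\zeta'=\tilde Re_B\lesssim\epsilon_k^{3/4}.$$
Since $Q'(f)\alpha'=h$, the new value of $h$ is
$-Q(\alpha')\lesssim\epsilon_k^2$. By Taylor's formula and
Proposition~\ref{spray}(2), the new value of $e$ is
$$(e+\pi_Fe_B-\alpha')+\partial_\zeta\Sigma\,(\tilde R-R)e_B$$
up to a remainder $\lesssim\epsilon_k^{3/2}$. The second summand is
$\lesssim\epsilon_k^{1+\theta}$. By~\eqref{compat}, the first equals
$$e-\pi_fe-M_fh+(\pi_F-\pi_f)e_B=-M_fQ(e)+(\pi_F-\pi_f)e_B
\lesssim\epsilon_k^2.$$
These estimates involve $\hat b$ only over $G$. Hence their constants are
independent of $\hat b$, and Lemma~\ref{newton} completes the proof.
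\end{proof}

\begin{proof}[Proof of Proposition~\ref{flex}]
Fix open sets $A\subset U'\Subset A_0$ and
$A\cap B\subset W'\Subset U'\cap B_0$. Lemma~\ref{retract}, with $g'=g$, gives
maps $\rho_{p,s}$ for the family $c_{p,s}$ and the sets
$W'\Subset U'\cap B_0$. It also gives maps $\rho^A_p$ for the family $a_p$ and
the sets $U'\Subset A_0$. The deformation takes place over $U'$, $B_0$ and $W'$
and has two stages.

By Proposition~\ref{runge} there is a family $b_{p,t}\in\Phi(V^1)$, equal to
$b_p$ if $t=0$ or $p\in\partial\D$, which is as close to $c_{p,1-t}$ in $C^l(G)$
as we wish. In the first stage we keep $a_p$ fixed, use $b_{p,t}$, and set
$$c_{p,s,t}=\rho_{p,s(1-t)}\big(c_{p,s(1-t)}+s(b_{p,t}-c_{p,1-t})\big).$$
This starts at $c_{p,s}$ and ends at $\rho_{p,0}((1-s)a_p+sb_{p,1})$.

For the second stage apply Lemma~\ref{glue} to $\hat b_p=b_{p,1}$ and set
$$a'_{p,t}=\rho^A_p(a_p+t\alpha_p),\qquad b'_{p,t}=\Sigma(b_{p,1},t\zeta_p),
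\qquad c'_{p,s,t}=\rho_{p,0}\big((1-s)a'_{p,t}+sb'_{p,t}\big).$$
If the approximation is close enough, all these maps are defined and $a'_{p,t}$
is as close to $a_p$ as required. Since the maps $\rho$ fix isometric maps, the
two stages fit together and conditions (1) and (2) of weak flexibility hold.
Condition (3) holds because $a'_{p,1}=b'_{p,1}$ on $U'\cap B_0$.
\end{proof}

\subsection{Local solutions}
It remains to establish

\begin{proposition}\label{local}
The inclusion $j^2\colon\Phi\hookrightarrow\Psi$ is a local weak homotopy
equivalence.
\end{proposition}

We work in a coordinate ball and denote partial derivatives of maps by
subscripts. Let
$\Gamma_{ij,k}=\frac12(\partial_ig_{jk}+\partial_jg_{ik}-\partial_kg_{ij})$.
Differentiating $Q(f)=g$ twice gives the Gauss equations
\begin{equation}\label{gauss}
\begin{gathered}
f_i\cdot f_j=g_{ij},\qquad f_{ij}\cdot f_k=\Gamma_{ij,k},\\
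f_{ij}\cdot f_{kl}-f_{il}\cdot f_{kj}
=\partial_l\Gamma_{ij,k}-\partial_j\Gamma_{il,k}.
\end{gathered}
\end{equation}

\begin{lemma}\label{germ}
Let $\sigma_p$ be a family of free $2$-jets satisfying~\eqref{gauss}, with
sources $y_p$ in the coordinate ball. Let $\hat f_p$ be any family of
holomorphic maps on this ball. Then there is a family of free isometric maps
$F_p$, on balls of a fixed radius about $y_p$, with $2$-jets $\sigma_p$. If
$\hat f_p$ is isometric and has $2$-jet $\sigma_p$, then $F_p=\hat f_p$.
\end{lemma}

\begin{proof}
Add a polynomial of degree at most two to $\hat f_p$ to obtain a map $F$ with
$2$-jet $\sigma_p$. Then $h=g-Q(F)$ and
$h_{ij,k}=\Gamma_{ij,k}-F_{ij}\cdot F_k$ vanish at $y_p$. By the last equation
in~\eqref{gauss}, $\partial_lh_{ij,k}(y_p)$ is symmetric in $i,j,l$. Let
$v_{ijl}$ be the vector of least norm with
$v_{ijl}\cdot F_k(y_p)=\partial_lh_{ij,k}(y_p)$ for all $k$. Add to $F$ the
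homogeneous cubic in $x-y_p$ with third derivatives $v_{ijl}$. Now the
$h_{ij,k}$ vanish to second order. Since $\partial_kh_{ij}=h_{ki,j}+h_{kj,i}$,
we have $h=O(|x-y_p|^3)$.

By Lemma~\ref{chain} there are a finite partition of unity $\chi_i$ on the
parameter space and isotropic $r$-dimensional subspaces $L_i$ such that
$A_F|_{L_i}$ is invertible at $y_p$ for $p$ in the support of $\chi_i$. Put
$$F^0=F,\qquad F^i=F^{i-1}+\chi_i(p)M_{L_i}h,$$
where $M_{L_i}$ is formed with $F^{i-1}$. All these maps have $2$-jet
$\sigma_p$, so by compactness they are defined and free on balls of a fixed
radius. By~\eqref{exact}, $Q(F^i)=Q(F^{i-1})+\chi_i(p)h$. Hence the last of them
is isometric. If $\hat f_p$ is isometric with $2$-jet $\sigma_p$, all
corrections vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Let $\sigma_p$, $p\in\D$, be formal solutions on a coordinate ball centered at
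$0$, with $\sigma_p=j^2f_p$ for $p\in\partial\D$. Put $\hat f_p=|p|f_{p/|p|}$
and $\hat f_0=0$. Apply Lemma~\ref{germ} to the jets $\sigma_p(y)$, with
parameter $(p,y)$ and $y$ in a smaller closed ball. This gives maps $F_{p,y}$
which equal $f_p$ for $p\in\partial\D$. For $x$ near $0$ set
$$\sigma_{p,t}(x)=j^2_xF_{p,(1-t)x}.$$
This homotopy of formal solutions is fixed on $\partial\D$ and joins $\sigma_p$
to $j^2F_{p,0}$.
\end{proof}

\subsection{The proofs of Theorems~\ref{t1}, \ref{t2} and~\ref{t3}}

\begin{proof}[Proof of Theorem~\ref{t1}]
With the compact open topologies, $\Phi$ and $\Psi$ are sheaves of topological
spaces, and $j^2$ is an embedding by Cauchy's estimates. Each $\Phi(U)$ is a
$G_\delta$ subset of the Fr\'echet space $\cO(U)^q$, so its topology comes from
a complete metric.

Every $\cC$-pair is ordered flexible for $\Psi$. To see this, take a continuous
function $\chi$ with values in $[0,1]$ and compact support in $W$ which equals
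$1$ on a neighborhood $W'$ of $A\cap B$. Keep $a_p$ fixed. Let
$b_{p,t}(x)=c_{p,1-t\chi(x)}(x)$ on $W$ and $b_{p,t}=b_p$ elsewhere, and let
$c_{p,s,t}=c_{p,s(1-t)}$ on $W'$.

Propositions~\ref{flex} and~\ref{local} supply the remaining hypotheses of
Studer's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $f$ be free and isometric near $K$. By Proposition~\ref{extend} in the
appendix, there are $\sigma\in\Psi(X)$ and a Stein neighborhood $W$ of $K$ such
that $\sigma$ and $j^2f$ are homotopic in $\Psi(W)$. Theorem~\ref{t1} gives
$b\in\Phi(X)$ with $j^2b$ homotopic to $\sigma$. Applied to $W$, it gives a path
in $\Phi(W)$ from $b$ to $f$. Choose a Stein neighborhood $\Pi\Subset W$ of $K$
which is Runge in $X$. By Proposition~\ref{runge} with $V=X$, the map $f$ is a
uniform limit on $K$ of elements of $\Phi(X)$.

It remains to show that injective maps are dense in $\Phi(X)$. Injectivity on a
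compact set $K'$ is an open condition on immersions, so by Baire's theorem it
suffices to show that it is dense. Let $f\in\Phi(X)$ and apply
Proposition~\ref{spray} with $\Omega'$ a Runge Stein neighborhood of $K'$. Given
$x\neq y$ in $K'$ and $w\in\C^q$, choose $v\in\cO(X)^q$ with $v(x)=w$, $v(y)=0$
and $dv=0$ at both points. Then $\partial_\zeta\Sigma(f,0)Rv=\pi_fv$ has the
same two values. Approximate $Rv$ by maps holomorphic on $X$. By compactness we
find finitely many $\zeta_i\colon X\to Z$ such that, for
$F_\tau=\Sigma(f,\sum\tau_i\zeta_i)$, the map $\tau\mapsto F_\tau(x)-F_\tau(y)$
is a submersion at $0$ for all $(x,y)\in K'\times K'$ outside a prescribed
neighborhood of the diagonal. We take this neighborhood so small that maps near
$f$ have no double points in it. Since $q>2n$, Sard's theorem shows that
$F_\tau$ is injective on $K'$ for almost all small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
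We construct a free null map and then rescale a perturbation of it. By Gromov
and Eliashberg~\cite{GE}, see also~\cite[Chapter 9]{Francs book}, there is a
holomorphic immersion $x\colon X\to\C^N$ with $N=\lfloor3n/2\rfloor$. Consider
$r$ linear combinations $\lambda_a=\sum_i\lambda_{ai}x_i$.

For almost all coefficients, the squares $d\lambda_a^2$ span $S$ at every point.
Indeed, if they fail to do so at some point, all $d\lambda_a$ lie on a quadric
cone in the cotangent space. Pairs of a point and such a cone depend on $r-1$
parameters, and each pair imposes $r$ independent conditions on the
coefficients.

Fix such coefficients and put
$$y_a=\lambda_a^2,\qquad z_i=\tfrac43\sum_a\lambda_{ai}\lambda_a^3.$$
Modulo the $2$-jets of the $x_i$, the $2$-jet of $y_a$ is $2\,d\lambda_a^2$.
Hence $(x,y,z)$ is free. Moreover
$$\sum_ady_a^2=4\sum_a\lambda_a^2\,d\lambda_a^2=\sum_idx_i\,dz_i.$$
The form $y\cdot y-x\cdot z$ is nondegenerate in $2N+r\leq n(n+9)/2$ variables.
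After a linear change of coordinates, and adding a zero coordinate if necessary,
we obtain a free map $f_0\colon X\to\C^q$ with $Q(f_0)=0$. On a given relatively
compact open set, Lemma~\ref{retract} yields for small $\tau>0$ a free map $f$
with $Q(f)=\tau^2g$. Then $f/\tau$ is free and isometric.
\end{proof}

\appendix
\section{Extending formal solutions}
Here we prove the topological fact used for Theorem~\ref{t2}. The admissible
jets need not form a fiber bundle over $X$, so we replace obstruction theory by
a selection theorem.

\begin{thm}[{Michael~\cite[Theorem 1.2]{Michael}}]
Let $E\to Y$ be a surjective smooth submersion with $(k-1)$-connected fibers,
where $\dim_\R Y\leq k$. Then every continuous section over a closed subset of
$Y$ extends to $Y$.
\end{thm}

This is a special case of the cited result: the fibers of a submersion vary
lower semicontinuously and are equi-locally contractible.

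\begin{proposition}\label{extend}
Let $q\geq2r+2$ and let $f$ be free and isometric near a compact, possibly
empty, set $K\subset X$. Then there is $\sigma\in\Psi(X)$ which is homotopic to
$j^2f$ through formal solutions over a neighborhood of $K$.
\end{proposition}

\begin{proof}
The \textit{Gram matrix} of a $2$-jet is the symmetric $r\times r$ matrix of
products of its first and second derivatives. Invariantly it is a symmetric form
on $J^*$. Call such a form \textit{admissible} if it satisfies~\eqref{gauss}. By
Lemma~\ref{germ}, a continuous section of free jets is a formal solution exactly
when its Gram matrices are admissible.

Two admissible matrices differ by a totally symmetric tensor $T_{ijkl}$ in the
block of second derivatives, and every such difference occurs. Admissible
matrices exist locally and holomorphically, because $g$ is locally induced from
some $\C^N$. Indeed, $g$ is locally a sum of terms
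$a\,dy^2=d(ay)\,dy-\frac12da\,d(y^2)$, and a product of two differentials is a
sum of two squares. So the admissible matrices form a holomorphic affine bundle
over $X$.

We claim that in each fiber the matrices of rank less than $2n-2$ have complex
codimension at least $n+1$. We may assume $n\geq2$. Put $m=n(n+1)/2$ and regard
$T$ as a symmetric $m\times m$ matrix. The asymptotic cone of the set in
question consists of tensors $T$ of rank less than $2n-2$. It therefore suffices
to find an $(n+1)$-dimensional space of tensors whose nonzero elements have rank
at least $2n-2$. Choose $m+1$ linear forms $\lambda_a$ such that any $m$ of
their squares are independent. Choose an $(n+1)$-dimensional subspace of
$\C^{m+1}$ whose nonzero vectors $c$ have at most $n$ vanishing entries. The
rank of $\sum c_a\lambda_a^2\otimes\lambda_a^2$ equals the number of nonzero
$c_a$ if this number is at most $m$, and is at least $m-1$ otherwise. In both
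cases it is at least $m+1-n$, and
$$m+1-n-(2n-2)=\tfrac12(n-2)(n-3)\geq0.$$
This proves the claim.

Extend the Gram matrix of $f$ from a compact neighborhood $K'$ of $K$ to a
smooth section of the affine bundle. By the claim and transversality, an
arbitrarily small perturbation $\gamma$ of this section has rank at least $2n-2$
everywhere. The map sending a free jet to its Gram matrix is a fiberwise
submersion. Hence over $K'$ the perturbation lifts to a homotopy of formal
solutions from $j^2f$ to a section with Gram matrix $\gamma$.

The free jets with Gram matrix $\gamma$ form a manifold $E$, and $E\to X$ is a
submersion. Suppose that $\gamma(x)$ has rank $\varrho$. Up to the factor $\C^q$
of values, $E_x$ is the space of independent $r$-tuples of mutually orthogonal
vectors, of which $\varrho$ have square $1$ and the others are isotropic.
Choosing these vectors one at a time exhibits $E_x$ as an iterated fiber bundle.
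The first $\varrho$ fibers are homotopy equivalent to spheres of dimension at
least $q-\varrho$. The others are homotopy equivalent to punctured isotropic
cones in $\C^d$ with $d\geq q-2r+\varrho+2$. Such a cone retracts to the
manifold of orthonormal $2$-frames in $\R^d$, so it is $(d-3)$-connected. Since
$q\geq2r+2$, the fiber $E_x$ is nonempty and $(\varrho+1)$-connected, and
$\varrho+1\geq2n-1$. By Michael's theorem the section over $K'$ extends to $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A.~Alarc\'on and F.~Forstneri\v c, \textit{Null curves and directed
immersions of open Riemann surfaces}, Invent. Math. \textbf{196} (2014),
733--771.

\bibitem{APS} C.~Arezzo, G.~P.~Pirola and M.~Solci, \textit{The Weierstrass
representation for pluriminimal submanifolds}, arXiv:math/0104124.

\bibitem{Demailly} J.-P.~Demailly, \textit{Complex analytic and differential
geometry}, online book, Institut Fourier, 2012.

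\bibitem{Francs book} F.~Forstneri\v c, \textit{Stein manifolds and holomorphic
mappings}, 2nd ed., Springer, 2017.

\bibitem{FL} F.~Forstneri\v c and F.~L\'arusson, \textit{The parametric
h-principle for minimal surfaces in $\R^n$ and null curves in $\C^n$}, Comm.
Anal. Geom. \textbf{27} (2019), 1--45.

\bibitem{PDR} M.~Gromov, \textit{Partial differential relations}, Springer,
1986.

\bibitem{elliptic} M.~Gromov, \textit{Oka's principle for holomorphic sections
of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{GE} M.~Gromov and Y.~Eliashberg, \textit{Nonsingular mappings of Stein
manifolds}, Funct. Anal. Appl. \textbf{5} (1971), 156--157.

\bibitem{Hormander} L.~H\"ormander, \textit{An introduction to complex analysis
in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Michael} E.~Michael, \textit{Continuous selections II}, Ann. of Math.
\textbf{64} (1956), 562--580.

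\bibitem{Moser} J.~Moser, \textit{A rapidly convergent iteration method and
non-linear differential equations II}, Ann. Scuola Norm. Sup. Pisa \textbf{20}
(1966), 499--535.

\bibitem{Nash} J.~Nash, \textit{The imbedding problem for Riemannian manifolds},
Ann. of Math. \textbf{63} (1956), 20--63.

\bibitem{Studer} L.~Studer, \textit{A homotopy theorem for Oka theory}, Math.
Ann. \textbf{378} (2020), 1533--1553.

\bibitem{Winkelmann} J.~Winkelmann, \textit{On automorphisms of complements of
analytic subsets in $\C^n$}, Math. Z. \textbf{204} (1990), 117--127.

\end{thebibliography}
\end{document}
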